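\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\M{{\mathcal M}}
\def\R{{\mathcal R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\cO{{\mathcal O}}
\def\W{{\mathcal W}}
\def\V{{\mathcal V}}
\def\cL{{\mathcal L}}
\def\cJ{{\mathcal J}}
\def\cc{{\mathcal C}}
\def\fF{{\mathfrak F}}
\def\d{\partial}
\def\half{\tfrac12}
\def\red{{\rm red}}
\def\cl{{\rm cl}}
\DeclareMathOperator{\ad}{ad}
\newcommand{\func}[1]{C^\infty(#1)[[\nu]]}

\begin{document}

\title[Quantization commutes with Dirac reduction]{Quantization Commutes with Dirac Reduction on Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the reduction of an arbitrary star product on an arbitrary Poisson manifold to a second-class constraint surface. The reduced product is found by explicit recursions and, up to equivalence, depends only on the original product and on the surface. We prove that its Kontsevich class is, to all orders, the Dirac bracket built from the Kontsevich class of the original product. For globally defined constraints the construction gives a star product for the Dirac bracket on the whole phase space, and the constraints are central. The method also covers regular first-class and mixed systems with a smooth reduced space. Without any cohomological assumption, their constraints admit an anomaly-free quantization whose algebra of observables is the Kontsevich quantization of the reduced space.
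\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the deformation quantization of constrained systems whose phase space is a general Poisson manifold. One can reduce such a system classically and quantize the result, or quantize the phase space and impose the constraints afterwards. Our purpose is to carry out the second procedure and to prove that it agrees with the first.

The theory of star products was set up in~\cite{BFFLS}. Fedosov gave a covariant construction of them on symplectic manifolds~\cite{Fed}. Kontsevich proved that on any manifold they are classified by formal Poisson structures~\cite{Kon}; the global theory is developed in~\cite{CFT,Dol,BDW}. The formal Poisson structure attached to a star product, taken up to equivalence, is its \textit{Kontsevich class}.

For second-class constraints, Batalin, Grigoriev and Lyakhovich~\cite{BGL1} obtained a covariant star product for the Dirac bracket by conversion and BRST quantization. The constraints are central for their product, and it restricts to a Fedosov product on the constraint surface. They assumed that the phase space is symplectic and that the constraints are globally defined, and they removed the second assumption in~\cite{BGL2}. In both papers the product is built from classical data, rather than from a given quantization of the phase space. For a Poisson phase space, Calvo and Falceto~\cite{CaFa} found by a path integral argument that the Poisson sigma model with a second-class brane reproduces the Kontsevich formula for the Dirac bracket.

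The mere existence of a star product on the reduced space follows from the Kontsevich theorem. The difficulty is to relate it to the star product on the phase space. This has mostly been studied for first-class constraints, and in the symplectic case it is well understood~\cite{Fed2,Bor,Rei}. For Poisson manifolds, Chervov and Rybnikov~\cite{CR} conjectured that quantization commutes with reduction. The question is described as open in~\cite{EKS,ENST}, even for Marsden--Weinstein reduction. The relative formality approach~\cite{CF,CZ} (see also~\cite{LS}), recently extended in~\cite{AM}, allows singular quotients. It gives a star product on invariant functions if the first and second cohomology of the gauge algebroid vanish, a condition that fails already for a free circle action. It does not identify the class of that product.

We show that \textit{every} star product on a Poisson manifold has a canonical reduction to \textit{every} second-class surface. The main result, Theorem~\ref{thm:main}, says that on Kontsevich classes this reduction is given exactly by the Dirac formula. Nothing is assumed about the rank of the Poisson bracket, the normal bundle of the surface, or the class of the product. As a consequence, the star product with central constraints of~\cite{BGL1} has a counterpart for an arbitrary Poisson manifold and an arbitrary initial quantization, and we determine its class (Theorem~\ref{thm:center}). We also prove that quantization commutes with reduction for regular first-class and mixed systems, in the sense stated in Theorem~\ref{thm:first} and Corollary~\ref{cor:mixed}.

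The method uses several known ideas. Bundles of formal algebras with a connection whose curvature is inner come from~\cite{Fed,CFT}. Their quantization by the formality morphism, including the use of a homotopy parameter as an additional base coordinate, is due to Kontsevich and \v Severa~\cite{Kon2,Sev}. Splitting off a symplectic factor goes back to Weinstein~\cite{Wei}. Its classical version along a second-class surface is proved in~\cite{FM}, and the splitting of a Weyl algebra from a quantum algebra completed at one point is used in~\cite{Los}. Our recursions are of the type familiar from conversion~\cite{BT,BGL1}. The new step is to perform the quantum splitting along the whole constraint surface, keeping track of the curvature, and to show that the formality morphism respects it.

Section~\ref{sec:prelim} describes the constraint systems and the bundles we work with. In Section~\ref{sec:cl} the constraints are separated from the physical variables at the classical level, and in Section~\ref{sec:q} this separation is quantized. Section~\ref{sec:red} contains the construction of the reduced star product and the computation of its class. First-class and mixed constraints are treated in Section~\ref{sec:first}.

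\section{Preliminaries}\label{sec:prelim}

Here we fix the setting and recall the Fedosov and Kontsevich constructions in a form that can be restricted to a submanifold.

\subsection{Phase space}
Functions are complex valued, vector bundles are complexified when necessary, and $\nu=-i\hbar$ is a formal parameter. A \textit{formal Poisson structure} on a manifold $\M$ is a series of bivectors $\pi=\pi_0+\nu\pi_1+\cdots$ whose bracket $\{\,,\}$ obeys the Jacobi identity. We take $\pi_0$ real and denote its bracket by $\{\,,\}_0$.

Star products are bidifferential, have unit $1$, and satisfy $[f,g]_\star=\nu\{f,g\}_0+O(\nu^2)$. Two of them are equivalent if they are intertwined by a series of differential operators $1+O(\nu)$. We say that $\star$ \textit{has class} $\pi$ if the Kontsevich bijection sends the equivalence class of $\nu\pi$ to that of $\star$.

\subsection{Constraint systems}\label{subsec:systems}
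Let $\Sigma\subset\M$ be an embedded submanifold with conormal bundle $N^*$. Locally it is given by independent constraints $\theta^\alpha=0$. We consider two cases. Each comes with a map $\rho:\Sigma\to\R$ onto a reduced space carrying a formal Poisson structure $\pi^\red$.

The surface is \textit{second class} if $\pi_0$ is nondegenerate on $N^*$. Then $\R=\Sigma$, $\rho$ is the identity, and $\pi^\red$ is the Dirac bracket of the whole series $\pi$:
\begin{equation}\label{eq:dirac}
\{G|_\Sigma,H|_\Sigma\}^\red=
\bigl(\{G,H\}-\{G,\theta^\alpha\}\,C_{\alpha\beta}\,\{\theta^\beta,H\}\bigr)\big|_\Sigma\,.
\end{equation}
Here $C_{\alpha\beta}$ is the formal inverse of $\{\theta^\alpha,\theta^\beta\}$. As usual, the result does not depend on the choice of the constraints or of the extensions $G,H$.

The surface is \textit{regular first class} if the following conditions hold. It is closed, $\rho$ is a surjective submersion with connected fibres, $\pi_0$ maps $N^*$ isomorphically onto $\ker d\rho$, and
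\begin{equation}\label{eq:first}
\{G,H\}\big|_\Sigma=\rho^*\{g,h\}^\red
\qquad\text{whenever}\quad G|_\Sigma=\rho^*g,\quad H|_\Sigma=\rho^*h\,.
\end{equation}
Taking $g=h=0$ shows that the constraints are in involution. For $\pi=\pi_0$, Eq.~\eqref{eq:first} is not an additional condition but the usual definition of $\pi^\red$. An example is the zero level of the momentum map of a free and proper Hamiltonian action of a connected Lie group.

\subsection{Fedosov bundles}
Let $E\to X$ be a vector bundle with fibre coordinates $z^i$. Let $\cO$ be the space of formal series in $z$ and $\nu$ with coefficients smooth on $X$. We put
\[
\deg z^i=1\,,\qquad \deg\nu=2\,,
\]
and write $\cO_k$ for the series with no terms of degree less than $k$. An \textit{algebra bundle} $\A$ is this filtered $\func X$-module with one of two structures.
\begin{itemize}
\item In the \textit{classical} case it has the ordinary product and a fibrewise Poisson bracket $[\,,]$ divisible by $\nu$.
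\item In the \textit{quantum} case it has a fibrewise associative product $\circ$ with unit $1$, equal to the ordinary product modulo $\nu$, such that $\A_k\circ\A_l\subset\A_{k+l}$. Then $[\,,]$ is the commutator.
\end{itemize}
In both cases
\begin{equation}\label{eq:filt}
[\A_k,\A_l]\subset\nu\A_{k+l-2}\,.
\end{equation}
The operations extend to $\A$-valued forms $\Omega^\bullet(\A)$ with the usual signs.

A \textit{frame} is a linear lift of $E^*=\A_1/\A_2$ to $\A_1$; we again denote its elements by $z^i$. The symmetrized products of the $z^i$, multiplied by powers of $\nu$, form a topological basis compatible with the filtration, because this is so modulo $\nu$. Homogeneous components, derivatives $\d/\d z^i$ and the symbol $\sigma(a)=a|_{z=0}$ always refer to this basis. A derivation that sends $z^i$ to scalars $c^i$ modulo $\A_1$ equals $c^i\d/\d z^i$ plus an operator that does not lower the degree.

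A classical or quantum \textit{Fedosov bundle} is a triple $\fF=(\A,D,F)$. Here $D$ is a $\nu$-linear connection that is a derivation of the product and the bracket and lowers the degree by at most one, and
\[
F\in\nu^{-1}\Omega^2(\A_1)\,,\qquad D^2=[F,\cdot\,]\,,\qquad DF=0\,.
\]
The \textit{soldering form} $e:TX\to E$ is defined by $Dz^i=-e(z^i)$ modulo $\Omega^1(\A_1)$. Fedosov bundles can be pulled back along maps of the base. They also have completed tensor products, in which connections and curvatures add.

The \textit{shift} by $\gamma\in\nu^{-1}\Omega^1(\A_2)$ is the replacement
\begin{equation}\label{eq:shift}
D\mapsto D+[\gamma,\cdot\,]\,,\qquad F\mapsto F+D\gamma+\half[\gamma,\gamma]\,.
\end{equation}
By~\eqref{eq:filt} it gives a Fedosov bundle with the same soldering form. An \textit{equivalence}, written $\simeq$, is an isomorphism $\varphi$ of algebra bundles followed by a shift $\gamma$. Its \textit{classical limit} is the pair $(\varphi,\nu\gamma)$ taken modulo $\nu$. Equivalences, and also their classical limits, compose by the rule $(\varphi'\varphi,\gamma'+\varphi'\gamma)$.

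Inner automorphisms act by shifts. Let $h\in\nu^{-1}\A_3$ and $g_t=e^{t\ad h}$. Then $(g_t^{-1}Dg_t,\,g_t^{-1}F)$ is the shift of $(D,F)$ by
\begin{equation}\label{eq:inner}
\gamma_t=\int_0^t g_s^{-1}(Dh)\,ds\,.
\end{equation}
Indeed, the two connections have the same $t$-derivative $\ad(g_t^{-1}Dh)$, and then the two curvatures have the same $t$-derivative $g_t^{-1}[F,h]$.

\subsection{Jets and flat sections}
The bundle of infinite jets of functions on $\M$ has a canonical flat connection $D$, whose flat sections are the jets of functions. The formal exponential map of a torsion-free connection identifies this bundle with $\cO$ for $E=T\M$. With the bracket $\nu\{\,,\}$ and $F=0$ it is a classical Fedosov bundle $J(\pi)$. Its soldering form is the identity.

A star product gives a quantum Fedosov bundle $J(\star)$ in the same way. If the cochains of $\star$ have high order, the filtration must be adjusted as follows. Let $\A_k$ be the closed span of the elements $\nu^ja_1\circ\cdots\circ a_i$ with $i+2j\geq k$, where all factors vanish at $z=\nu=0$. At a fixed order in $\nu$, a long product of this kind vanishes to high order in $z$. Symmetrization is therefore well defined on formal series, and it is invertible since it is the identity modulo $\nu$. It carries $\cO_k$ onto $\A_k$, because reordering two factors only adds a term in which they are replaced by a multiple of $\nu$. This description of $\A_k$ is valid in any quantum algebra bundle, so continuous isomorphisms automatically preserve the filtration.

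The next statement is a version of the Fedosov construction~\cite{Fed,CFT}.

\begin{prop}\label{prop:fed}
\begin{enumerate}
\item In a quantum Fedosov bundle with injective $e$, the curvature $F$ can be removed by a shift. The resulting algebra of flat sections depends, up to isomorphism, only on the equivalence class of the bundle.
\item The map $\star\mapsto J(\star)$ is a bijection from equivalence classes of star products on $X$ to equivalence classes of quantum Fedosov bundles over $X$ with bijective $e$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a frame $(\xi^a,y^\alpha)$ with $e(\xi^a)=dx^a$ and $e(y^\alpha)=0$. Put $\delta=dx^a\,\d/\d\xi^a$. On $s$-forms of order $r$ in $\xi$ put $\delta^*=(r+s)^{-1}\xi^a\iota_{\d/\d x^a}$, with $\delta^*=0$ for $r=s=0$. Then $\delta\delta^*+\delta^*\delta=1$ on forms of positive degree, and $D'=D+\delta$ does not lower the degree. The equation
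\begin{equation}\label{eq:gamma}
\gamma=\delta^*\bigl(F+D'\gamma+\half[\gamma,\gamma]\bigr)
\end{equation}
has a unique solution in $\nu^{-1}\Omega^1(\A_2)$, found by iteration. The shifted curvature $\tilde F$ satisfies $\delta^*\tilde F=0$. The Bianchi identity then gives $\tilde F=\delta^*(D'+\ad\gamma)\tilde F$. This operator raises the degree, so $\tilde F=0$.

Now let $F=0$, and let the shift by $\gamma\in\nu^{-1}\Omega^1(\A_k)$, $k\geq2$, also have zero curvature. The lowest component of $\gamma$ is $\delta$-closed, so it equals $\delta h$ with $h\in\nu^{-1}\A_{k+1}$. By~\eqref{eq:inner}, conjugation with $e^{\ad h}$ removes this component. Repeating the step gives a convergent product of automorphisms that intertwines the two flat connections. This proves (1).

Let $e$ be bijective and $F=0$. Each $f\in\func X$ is the symbol of exactly one flat section, the solution of
\begin{equation}\label{eq:lift}
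\hat f=f+\delta^*D'\hat f\,.
\end{equation}
Indeed, a flat section with symbol $f$ satisfies~\eqref{eq:lift}. Conversely, \eqref{eq:lift} gives $\delta^*D\hat f=0$, hence $D\hat f=\delta^*D'D\hat f$, hence $D\hat f=0$. Every homogeneous component of $\hat f$ is a differential operator applied to $f$, so
\begin{equation}\label{eq:star}
f\star g=\sigma(\hat f\circ\hat g)
\end{equation}
is a star product. A change of frame or an isomorphism changes the symbols of flat sections by a series of differential operators $1+O(\nu)$. The class of~\eqref{eq:star} thus depends only on the class of the bundle, and for a jet bundle one recovers the class of the initial product. Conversely, sending the jet of $f$ at $x$ to $\hat f(x)$ is a homomorphism from $J(\star)$ to $\A$. It takes a frame to a frame and flat sections to flat sections, so it is an isomorphism of Fedosov bundles. Finally, equivalent star products have isomorphic jet bundles.
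\end{proof}

\subsection{Kontsevich class}
Let $U=(U_n)$ be the Kontsevich $L_\infty$-morphism from polyvector fields to polydifferential operators on a vector space. We use the following facts from~\cite[Sections 6 and 7]{Kon}.
\begin{itemize}
\item[(K1)] $U_n$ is a sum over graphs. The polyvectors sit at $n$ vertices in the upper half-plane, and the arguments of the operator sit on the real line. Each index of a polyvector is an edge that differentiates the object at another vertex. Edges with the same origin have different ends. The weight of a graph is the normalized integral, over the configuration space, of a product of angle $1$-forms, one for each edge. $U_1$ is the identity on functions and vector fields.
\item[(K2)] $U$ commutes with affine transformations. For $n\geq2$, $U_n(v,\ldots)=0$ if $v$ is a linear vector field. By translation invariance the same holds for affine $v$.
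\end{itemize}

In a local trivialization of $E$, a classical Fedosov bundle $\fF$ consists of a bivector $P=O(\nu)$, a $1$-form $A=D-d$ with values in vector fields, and a $2$-form $F$ with values in functions. With the appropriate signs, its axioms are the Maurer--Cartan equation for $\alpha=P+A+F$. Extend $U$ linearly over forms on $X$ and consider
\[
\sum_{n\geq1}\frac1{n!}\,U_n(\alpha,\ldots,\alpha)\,.
\]
Its component of form degree $s$ is an operator with $2-s$ arguments. Each term therefore contains, apart from factors $P$, at most two factors $A$ or one factor $F$, and the series converges in $\nu$.

The sum is again a Maurer--Cartan element. Its three components are the product, the connection and the curvature of a quantum Fedosov bundle $Q(\fF)$, cf.~\cite{CFT,Sev}. The conditions on degrees hold because each $P$ contributes a factor $\nu$ and two derivatives. By (K2), $Q(\fF)$ is globally defined. The map $Q$ commutes with pullback, and
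\begin{equation}\label{eq:limit}
D_{Q(\fF)}=D_\fF+O(\nu)\,,\qquad \nu F_{Q(\fF)}=\nu F_\fF+O(\nu)\,.
\end{equation}

After passing to jets, the global formality morphism is by construction homotopic to the fibrewise one; see~\cite{Dol} and~\cite[Section 2.2]{BDW}. Homotopic morphisms send a Maurer--Cartan element to gauge equivalent ones. Here the gauge group acts by isomorphisms $1+O(\nu)$ and by shifts of order $\nu$. Thus, if $\star$ has class $\pi$, then
\begin{equation}\label{eq:class}
J(\star)\simeq Q(J(\pi))\,,
\end{equation}
by an equivalence with trivial classical limit. Conversely, \eqref{eq:class} implies that $\star$ has class $\pi$, by Proposition~\ref{prop:fed}.

\section{Separation of the constraints -- classical description}\label{sec:cl}

In this section we show that, up to a shift, the restriction $J(\pi)|_\Sigma$ is the product of the jet bundle of the reduced space and a bundle with a constant bracket. The fibres of $J(\pi)|_\Sigma$ are the full jets of functions on $\M$ at the points of $\Sigma$.

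\subsection{Canonical frames}
This subsection applies to both classical and quantum algebra bundles. The expression $\nu^{-1}[z^i,z^j]$ modulo $\A_1$ is a skew form on $E^*$. Let $S^*\subset E^*$ be a subbundle on which it is nondegenerate, with matrix $\Delta^{\alpha\beta}$ and inverse $\Delta_{\alpha\beta}$. We consider frames $(\xi^a,y^\alpha)$ in which the $y^\alpha$ lift a basis of $S^*$ and the $\xi^a$ lift a basis of its orthogonal complement. Such a frame is \textit{canonical} if
\begin{equation}\label{eq:can}
[y^\alpha,y^\beta]=\nu\Delta^{\alpha\beta}\,,\qquad [y^\alpha,\xi^a]=0\,.
\end{equation}

Introduce odd ghosts $\cc_\alpha$ of degree zero, put $y_\alpha=y^\beta\Delta_{\beta\alpha}$, and define
\begin{equation}\label{eq:kappa}
\kappa=\cc_\alpha\Delta^{\alpha\beta}\frac{\d}{\d y^\beta}\,,\qquad
\kappa^*=\frac1{r+s}\,y_\alpha\frac{\d}{\d\cc_\alpha}\,.
\end{equation}
The second formula applies to terms of order $r$ in $y$ and $s$ in $\cc$, and $\kappa^*=0$ for $s=0$. Both operators are globally defined, and $\kappa\kappa^*+\kappa^*\kappa=1$ for $s>0$. We write $u=\cc_\alpha u^\alpha$ for a collection $u^\alpha$, and $a_{(k)}$ for the component of $a$ of degree $k$.

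\begin{lemma}\label{lem:frame}
\begin{enumerate}
\item Any frame $(\xi,y)$ can be made canonical by corrections in $\A_2$.
\item In a canonical frame the commutant $\B$ of the $y^\alpha$ consists of the series in $\xi$ and $\nu$. The bundle $\A$ is the tensor product of $\B$ and the algebra generated by the $y^\alpha$.
\item In a canonical frame, let $u^\alpha\in\A_1$ satisfy $[u^\alpha,y^\beta]+[y^\alpha,u^\beta]=0$. Then $u^\alpha=[\gamma,y^\alpha]$ for $\gamma=-\nu^{-1}\kappa^*u\in\nu^{-1}\A_2$.
\item The elements $y^\alpha$ of two canonical frames are related by a convergent product of automorphisms $e^{\ad h}$ with $h\in\nu^{-1}\A_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa,\kappa^*$ refer to the initial frame and put $\Theta=\cc_\alpha y^\alpha$. The operator $\nu^{-1}[\Theta,\cdot\,]-\kappa$ does not lower the degree. By~\eqref{eq:filt} this remains true when $\Theta$ is corrected by terms in $\A_2$. Suppose that
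\[
\varepsilon=\frac1{2\nu}[\Theta,\Theta]-\half\Delta^{\alpha\beta}\cc_\alpha\cc_\beta
\]
has coefficients in $\A_k$; initially this holds for $k=1$. The Jacobi identity gives $[\Theta,\varepsilon]=0$, so $\kappa\varepsilon_{(k)}=0$. After the replacement
\begin{equation}\label{eq:corr-y}
\Theta\mapsto\Theta-\kappa^*\varepsilon_{(k)}
\end{equation}
the error lies in $\A_{k+1}$, because the term quadratic in the correction lies in $\A_{2k}$. Iteration gives the first relation~\eqref{eq:can}.

Now $[\Theta,\Theta]$ is central, so $w^a=\nu^{-1}[\Theta,\xi^a]$ satisfies $[\Theta,w^a]=0$. If $w^a$ lies in $\A_k$, $k\geq1$, then $\kappa w^a_{(k)}=0$, and
\begin{equation}\label{eq:corr-xi}
\xi^a\mapsto\xi^a-\kappa^*w^a_{(k)}
\end{equation}
moves $w^a$ to $\A_{k+1}$. This proves (1).

In the basis of a canonical frame, $\nu^{-1}[\Theta,\cdot\,]=\kappa$ exactly. This gives (2). It also gives (3), whose hypothesis reads $\kappa u=0$.

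For (4), let $y'=y+u$ with $u^\alpha\in\A_k$, $k\geq2$. The relations~\eqref{eq:can} for $y$ and $y'$ give $\kappa u_{(k)}=0$. For $h=-\nu^{-1}\kappa^*u_{(k)}$ we get $e^{\ad h}y=y'$ modulo $\A_{k+1}$, and we iterate.
\end{proof}

\subsection{The Weyl bundle of the constraints}\label{subsec:weyl}
For each system of Section~\ref{subsec:systems} we define a symplectic subbundle $S^*\subset T^*\M|_\Sigma$ and a classical Fedosov bundle $\W_\cl$ over $\Sigma$. The latter consists of the series in the variables $y^\alpha$ of $S^*$, with bracket $[y^\alpha,y^\beta]=\nu\Delta^{\alpha\beta}$, a connection $D_S$ and a curvature $F_S$.

In the second-class case $S^*=N^*$, and $D_S=\nabla$ is a linear connection preserving $\Delta$. We take for $\nu F_S$ the unique quadratic form in $y$ with $\nabla^2=[F_S,\cdot\,]$.

In the first-class case $\pi_0$ is injective on $N^*$. Hence some subbundle $L\subset T^*\M|_\Sigma$ is paired perfectly with $N^*$ by $\pi_0$. After adding suitable elements of $N^*$ we can assume that $L$ is isotropic. We put $S^*=L\oplus N^*$ and use dual bases $q^i\in L$, $p_i\in N^*$, so that $[q^i,p_j]=\nu\delta^i_j$. Let $\nabla$ be a metric connection on $N^*$, extended to $L$ by duality, and let $e^i$ be the restriction of the covector $q^i$ to $T\Sigma$. We set
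\begin{equation}\label{eq:W-first}
\begin{gathered}
D_Sp_i=\nabla p_i\,,\qquad D_Sq^i=\nabla q^i-e^i\,,\\
\nu F_S=R^j_i\,q^ip_j+T^ip_i\,.
\end{gathered}
\end{equation}
The $2$-forms $R$ and $T$ are defined by $D_S^2p_i=R^j_ip_j$ and $D_S^2q^j=-R^j_iq^i-T^j$, so $D_S^2=[F_S,\cdot\,]$. Since $\nabla$ is metric, $R^i_i=0$.

In both cases $D_SF_S$ is central and vanishes at $y=0$, so it is zero. Also in both cases, restriction to $T\Sigma$ identifies the orthogonal complement of $S^*$ with $\rho^*T^*\R$.

\subsection{Classical normal form}
Let $I\subset J(\pi)|_\Sigma$ be the ideal of jets that vanish on $\Sigma$.

\begin{prop}\label{prop:cl}
For a second-class or regular first-class surface, $J(\pi)|_\Sigma$ is isomorphic to the shift of $\rho^*J(\pi^\red)\otimes\W_\cl$ by a form $\gamma$ with $\nu\gamma\in\Omega^1(I)$. Under this isomorphism the variables $y^\alpha$ belonging to $N^*$ generate $I$, and the elements of $\rho^*J(\pi^\red)$ restrict on $\Sigma$ to their pullbacks by $\rho$.
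\end{prop}

\begin{proof}
We call the $y^\alpha$ belonging to $N^*$ the constraints. Choose a frame $(\xi,y)$ such that the constraints lie in $I$ and the $\xi^a$ restrict on $\Sigma$ to the pullbacks of the fibre coordinates of $J(\pi^\red)$. These conditions are affine, so a partition of unity gives such a frame globally. The ideal $I$ is spanned by the monomials that contain a constraint.

We claim that the corrections~\eqref{eq:corr-y} to the constraints and the corrections~\eqref{eq:corr-xi} lie in $I$. The factor $y_\alpha$ in $\kappa^*$ belongs to $I$, unless $\cc_\alpha$ is the ghost of a first-class constraint $p_i$. In that case it multiplies a component of $\nu^{-1}[p_i,p_j]$ or of $\nu^{-1}[p_i,\xi^a]$, and these lie in $I$ by~\eqref{eq:first}. The claim follows by induction. We therefore have a canonical frame whose constraints generate $I$ and whose $\xi^a$ have the same restrictions to $\Sigma$ as before.

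Restriction to $\Sigma$ identifies the commutant $\B$ with $\rho^*J(\pi^\red)$. The brackets agree by~\eqref{eq:first} in the first-class case. In the second-class case they agree by~\eqref{eq:dirac}, because the $\xi^a$ commute with the constraints. This gives the isomorphism of algebra bundles.

Let $D$ be the connection of $J(\pi)|_\Sigma$ and $D_0$ that of the product. Both preserve $I$, and they agree on $\B$ modulo $I$. The forms $u^\alpha=(D-D_0)y^\alpha$ take values in $\A_1$ by the choice of $D_S$, and in $I$ when $y^\alpha$ is a constraint. Applying $D-D_0$ to~\eqref{eq:can} gives the hypothesis of Lemma~\ref{lem:frame}(3). Let $\gamma$ be the resulting $1$-form. By the remark on $\kappa^*$ above, $\nu\gamma$ takes values in $I$. In the second-class case it takes values in $I^2$.

The derivation $D-D_0-\ad\gamma$ annihilates all $y^\alpha$ and hence preserves $\B$. It also maps $\B$ into $I$, since $\B$ commutes with the generators of $I$. As $\B\cap I=0$, we get $D=D_0+\ad\gamma$.

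Because $D^2=0$, the form $F_S+D_0\gamma+\half[\gamma,\gamma]$ is central and so takes values in $\nu^{-1}\B$. Each of its terms takes values in $\nu^{-1}I$. For the last term this follows from $[I,I]\subset\nu I$ in the first-class case and from $[I^2,I^2]\subset\nu I$ in the second-class case. Hence the form vanishes, as required.
\end{proof}

\section{Quantum description}\label{sec:q}

We now apply $Q$ to Proposition~\ref{prop:cl}. The equivalence found there is not trivial modulo $\nu$, so we first check that such equivalences can be quantized. We then compute $Q$ on the product bundle.

\subsection{Quantization of equivalences}

\begin{lemma}\label{lem:equiv}
An equivalence $\fF_0\simeq\fF_1$ of classical Fedosov bundles gives an equivalence $Q(\fF_0)\simeq Q(\fF_1)$ with the same classical limit.
\end{lemma}

\begin{proof}
Linear changes of fibre coordinates commute with $Q$ by (K2). It remains to treat a substitution $z\mapsto z+\phi$ with $\phi^i\in\cO_2$, and a shift by a form $\lambda$. Pull $\fF_0$ back to $X\times[0,1]$ and apply the substitution $z\mapsto z+t\phi$, or the shift by $t\lambda$. The resulting bundle restricts to $\fF_0$ and $\fF_1$ at the ends and satisfies
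\begin{equation}\label{eq:vertical}
D_{\d_t}\A_1\subset\A_1\,,\qquad \nu\,\iota_{\d_t}F\in\Omega^1(\A_2)\,.
\end{equation}
Since $\nu\in\A_2$, these are conditions modulo $\nu$. By~\eqref{eq:limit} they also hold for the quantization of this bundle, which restricts to $Q(\fF_0)$ and $Q(\fF_1)$.

In the quantum bundle $D_{\d_t}$ is a derivation preserving $\A_1$, so it preserves every $\A_k$. Its parallel transport exists on each finite rank bundle $\A/\A_k$ and consists of algebra isomorphisms. We use it to identify the algebras for all $t$. Then
\[
D=D_t+dt\,\d_t\,,\qquad F=F_t+dt\wedge f_t\,,\qquad f_t\in\nu^{-1}\Omega^1(\A_2)\,.
\]
The $dt$-components of $D^2=[F,\cdot\,]$ and $DF=0$ are
\[
\d_tD_t=[f_t,\cdot\,]\,,\qquad \d_tF_t=D_tf_t\,.
\]
Hence $(D_1,F_1)$ is the shift of $(D_0,F_0)$ by $\int_0^1f_t\,dt$.

The same construction applied to the classical bundle returns the given substitution or shift. By~\eqref{eq:limit}, the quantum parallel transport and $\nu f_t$ agree with the classical ones modulo $\nu$.
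\end{proof}

\subsection{Factorization of the Kontsevich graphs}
Call a classical Fedosov bundle \textit{free} if its bivector is constant along the fibres and its connection form takes values in affine vector fields. The bundle $\W_\cl$ is free.

\begin{lemma}\label{lem:fact}
Let $\fF_1,\fF_2$ be classical Fedosov bundles over $X$, with $\fF_2$ free. Then $Q(\fF_2)$ has the Weyl--Moyal product and the same connection and curvature as $\fF_2$. Moreover,
\[
Q(\fF_1\otimes\fF_2)=Q(\fF_1)\otimes Q(\fF_2)\,.
\]
\end{lemma}

\begin{proof}
Let $P_i,A_i,F_i$ be the local data of $\fF_i$. By (K2), $A_2$ contributes only through $U_1$. An edge between a vertex of $\fF_1$ and a vertex of $\fF_2$ gives zero, since the two depend on different coordinates. An edge ending at $P_2$ also gives zero. So an edge starting at $P_2$ can end only at $F_2$ or at an argument.

Consider a graph of positive form degree. It has one argument and no $F_2$, or no arguments and at most one $F_2$. The two edges of a vertex $P_2$ would have no two distinct ends available, so $P_2$ does not occur. A vertex $F_2$ is then isolated. If the graph has other vertices, its top degree form is pulled back from a configuration space of smaller dimension and vanishes. Thus $F_2$ also contributes only through $U_1$. The connection form and the curvature are therefore those of $Q(\fF_1)$ plus $A_2$ and $F_2$.

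In form degree zero there are two arguments, and each $P_2$ is joined to both of them. Fix the arguments at the points $0$ and $1$ of the real line. The integral then factors into the integral for the $P_1$-subgraph and one identical integral for each $P_2$. Summation over the number of vertices $P_2$ gives the Moyal exponential times the product of $Q(\fF_1)$.
\end{proof}

We write $\W=Q(\W_\cl)$. This is the bundle of Weyl algebras of $S^*$, with connection $D_S$ and with $F_S$ taken in Weyl ordering.

\subsection{Quantum normal form}

\begin{thm}\label{thm:nf}
Let $\Sigma$ be a second-class or regular first-class surface for $\pi$. Let $\star$ on $\M$ have class $\pi$ and let $\star_\red$ on $\R$ have class $\pi^\red$. Then
\begin{equation}\label{eq:nf}
J(\star)|_\Sigma\simeq\rho^*J(\star_\red)\otimes\W\,,
\end{equation}
and the classical limit of this equivalence is that of Proposition~\ref{prop:cl}.
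\end{thm}

\begin{proof}
We have
\begin{align*}
J(\star)|_\Sigma&\simeq Q\bigl(J(\pi)|_\Sigma\bigr)
\simeq Q\bigl(\rho^*J(\pi^\red)\otimes\W_\cl\bigr)\\
&=\rho^*Q\bigl(J(\pi^\red)\bigr)\otimes\W
\simeq\rho^*J(\star_\red)\otimes\W\,.
\end{align*}
The first and last steps come from~\eqref{eq:class} and have trivial classical limits. The second step is Proposition~\ref{prop:cl} with Lemma~\ref{lem:equiv}, and the third is Lemma~\ref{lem:fact}.
\end{proof}

\section{Reduction to a second-class surface}\label{sec:red}

Let $\star$ be any star product on $\M$ and let $\Sigma$ be a second-class surface for its Poisson bracket. We first construct the reduced product directly from $\star$. This uses neither the formality morphism nor the class of $\star$. Theorem~\ref{thm:nf} then identifies the result.

\subsection{The reduced star product}\label{subsec:reduced}
Choose a canonical frame in $J(\star)|_\Sigma$ for $S^*=N^*$ and a symplectic connection $\nabla$ on $N^*$. The forms $u^\alpha=Dy^\alpha-\nabla y^\alpha$ take values in $\A_1$, because $N^*$ annihilates $T\Sigma$. Both $D$ and $\nabla$ respect the first relation~\eqref{eq:can}. So Lemma~\ref{lem:frame}(3) gives a $1$-form $\gamma$ with $u^\alpha=[\gamma,y^\alpha]$. Put
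\begin{equation}\label{eq:DB}
D_\B=D-[\gamma,\cdot\,]\,,\qquad F_\B=-D\gamma+\half[\gamma,\gamma]-F_S\,.
\end{equation}

Since $D_\B y^\alpha=\nabla y^\alpha$, the connection $D_\B$ preserves the commutant $\B$. We have $D_\B^2=[F_\B+F_S,\cdot\,]$ and $D_\B^2y^\alpha=[F_S,y^\alpha]$, so $F_\B$ takes values in $\nu^{-1}\B_1$. The Bianchi identity and $\nabla F_S=0$ give $D_\B F_\B=0$. Thus $(\B,D_\B,F_\B)$ is a quantum Fedosov bundle over $\Sigma$ with bijective soldering form. Its product with $\W$ is the shift of $J(\star)|_\Sigma$ by $-\gamma$.

The \textit{reduced star product} $\star_\Sigma$ is obtained from this bundle by the recursions~\eqref{eq:gamma}, \eqref{eq:lift} and formula~\eqref{eq:star}.

\begin{thm}\label{thm:reduced}
\begin{enumerate}
\item Up to equivalence, $\star_\Sigma$ is the only star product on $\Sigma$ such that
\begin{equation}\label{eq:char}
J(\star)|_\Sigma\simeq J(\star_\Sigma)\otimes\W\,.
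\end{equation}
Its equivalence class depends only on the submanifold $\Sigma$ and on the equivalence class of $\star$.
\item The $\star$-algebra of Taylor expansions of functions along $\Sigma$ is determined up to isomorphism by $\star_\Sigma$ and the symplectic vector bundle $N^*$.
\item Suppose that near $\Sigma$ there is a complete set of independent constraints with quantum corrections, $\hat\theta^\alpha=\theta^\alpha+O(\nu)$, such that $\nu^{-1}[\hat\theta^\alpha,\hat\theta^\beta]_\star$ is a constant numerical matrix. Then $(\func\Sigma,\star_\Sigma)$ is isomorphic to the commutant of the $\hat\theta^\alpha$ in the algebra of Taylor expansions along $\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
Relation~\eqref{eq:char} holds by construction and Proposition~\ref{prop:fed}. Suppose that $\fF\otimes\W\simeq\fF'\otimes\W'$. Here $\fF,\fF'$ have bijective soldering forms, and $\W,\W'$ may be built from different symplectic connections. By Proposition~\ref{prop:fed}, item (1) follows once we show that $\fF\simeq\fF'$.

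Identify the two algebra bundles by the given isomorphism, so that the two structures differ by a shift. The variables $y$ and $y'$ span the same subbundle of $\A_1/\A_2$, namely the annihilator of the soldering form. By Lemma~\ref{lem:frame}(4) and~\eqref{eq:inner} we may assume that $y=y'$. Then $\fF$ and $\fF'$ have the same algebra bundle, the commutant $\B$.

The connections $\nabla$ and $\nabla'$ differ by the bracket with $\nu^{-1}$ times a quadratic form in $y$. The corresponding shift takes $\W$ to $\W'$, since a Weyl ordered quadratic form is determined by its bracket with $y$. So we may also assume that $\W=\W'$. The remaining shift does not change the covariant derivatives of the $y^\alpha$. Hence it takes values in $\nu^{-1}\B_2$ and carries $\fF$ to $\fF'$.

Taylor expansions along $\Sigma$ are the flat sections of $J(\star)|_\Sigma$. So (2) follows from~\eqref{eq:char} and Proposition~\ref{prop:fed}(1).

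For (3), take the jets of the $\hat\theta^\alpha$ as the $y^\alpha$, and take the trivial connection as $\nabla$. Then $\gamma$, $F_S$ and $F_\B$ vanish. The flat sections of $\B$ are exactly the Taylor expansions that commute with the $\hat\theta^\alpha$.
\end{proof}

Item (3) shows that $\star_\Sigma$ is the usual algebra of observables whenever the quantum constraints can be put in canonical form. Item (2) is a formal quantum counterpart of the normal form of~\cite{FM}.

\subsection{The class of the reduced product}

\begin{thm}\label{thm:main}
Let $\star$ be a star product of class $\pi=\pi_0+\nu\pi_1+\cdots$ on $\M$, and let $\Sigma$ be a second-class surface for $\pi_0$. Then the class of $\star_\Sigma$ is the Dirac bracket~\eqref{eq:dirac} of $\pi$.
\end{thm}

\begin{proof}
Let $\star_\red$ have class $\pi^\red$. By Theorem~\ref{thm:nf} it satisfies~\eqref{eq:char}. By Theorem~\ref{thm:reduced}(1) it is equivalent to $\star_\Sigma$.
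\end{proof}

In particular, the Kontsevich quantization of $\pi_0$ reduces to the Kontsevich quantization of the ordinary Dirac bracket. No corrections arise from the curvature of the normal bundle or from the embedding.

On a symplectic manifold the Fedosov class of $\star$ is the cohomology class of the formal $2$-form inverse to $\nu\pi$, by~\cite[Section 4]{BDW}. The Dirac formula amounts to restricting this form to $\Sigma$. Hence the Fedosov class of $\star_\Sigma$ is the restriction of the Fedosov class of $\star$. Up to equivalence, the product on $\Sigma$ found in~\cite{BGL1} is the special case where $\pi=\pi_0$ is symplectic.

\subsection{The Dirac bracket on the whole phase space and the center}
Suppose, as in~\cite{BGL1}, that $\theta^1,\ldots,\theta^{2m}$ are real functions on $\M$ with $\{\theta^\alpha,\theta^\beta\}_0$ invertible everywhere. The expression in parentheses in~\eqref{eq:dirac} is then a formal Poisson structure $\pi^D$ on $\M$. Every level set $\Sigma_c=\theta^{-1}(c)$ is second class.

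\begin{thm}\label{thm:center}
Any star product $\star$ of class $\pi$ gives rise to a star product $\star_D$ on $\M$ with the following properties.
\begin{enumerate}
\item Its class is $\pi^D$.
\item For any function $f$ on $\M$ and any smooth function $\chi$ on $\mathbb R^{2m}$,
\[
\chi(\theta)\star_D f=f\star_D\chi(\theta)=\chi(\theta)f\,.
\]
\item It restricts to every level set $\Sigma_c$, and the restriction is equivalent to $\star_{\Sigma_c}$.
\end{enumerate}
\end{thm}

\begin{proof}
Extend $\star$ to a product $\tilde\star$ on $\M\times\mathbb R^{2m}$, treating the new coordinates $c^\alpha$ as parameters. The jet bundle of $\mathbb R^{2m}$ with the zero bracket is free. So Lemma~\ref{lem:fact} and~\eqref{eq:class} show that $\tilde\star$ has class $\pi$, regarded as a bivector on $\M\times\mathbb R^{2m}$.

The constraints $\theta^\alpha-c^\alpha=0$ define a second-class surface $\tilde\Sigma$. It is a copy of $\M$, and its Dirac bracket is $\pi^D$. We take $\star_D$ to be the reduction of $\tilde\star$ to $\tilde\Sigma$. Then (1) is Theorem~\ref{thm:main}.

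To obtain (2) we specify the frame of $\B$. Let $\zeta^\alpha$ be the jet of $c^\alpha$ minus its value at the base point. It is central, so it lies in $\B_1$, and the equation $D\zeta^\alpha=-d\theta^\alpha$ is unaffected by shifts. The $d\theta^\alpha$ are independent, so we can include the $\zeta^\alpha$ in the frame. The jet of $\chi(c)$ is a flat central section. It is a series in $\zeta$ with constant term $\chi(\theta)$. Multiplication by $\zeta^\alpha$ sends a basis monomial to a nonconstant basis monomial, so $\sigma(\zeta^\alpha\circ b)=0$ for all $b\in\B$. Now (2) follows from~\eqref{eq:star}.

For (3), restrict all bundles to $\Sigma_c\subset\tilde\Sigma$. There the ideal generated by the $\zeta^\alpha$ is preserved by the connections. The quotient of $J(\tilde\star)|_{\Sigma_c}$ by this ideal is $J(\star)|_{\Sigma_c}$. The elements $y^\alpha$, their commutant, the shifts and the symbol map descend to data of the kind used in Section~\ref{subsec:reduced} for $\Sigma_c$. The flat section with symbol $f$ descends to the flat section with symbol $f|_{\Sigma_c}$. For this choice of data,
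$(f\star_Dg)|_{\Sigma_c}=f|_{\Sigma_c}\star_{\Sigma_c}g|_{\Sigma_c}$.
\end{proof}

\section{First-class and mixed constraints}\label{sec:first}

First-class constraints are imposed in the quantum theory by a left ideal $\cJ\subset(\func\M,\star)$ that deforms the ideal of functions vanishing on $\Sigma$. The algebra of observables is
\[
\mathcal N(\cJ)/\cJ\,,\qquad \mathcal N(\cJ)=\{G:\ \cJ\star G\subset\cJ\}\,.
\]
An anomaly would mean that $\func\M/\cJ$ fails to be a deformation of $C^\infty(\Sigma)$, or that some classical observable has no quantum counterpart. We use Theorem~\ref{thm:nf} to construct an ideal for which neither happens. The formulation in terms of bimodules follows~\cite{Bor}.

\subsection{Regular first-class systems}

\begin{thm}\label{thm:first}
Let $\Sigma$ be a regular first-class surface for $\pi$. Let $\star$ have class $\pi$ and let $\star_\red$ have class $\pi^\red$.
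\begin{enumerate}
\item The space $\func\Sigma$ is a $(\star,\star_\red)$-bimodule, with bidifferential actions
\[
G\cdot\psi=G|_\Sigma\,\psi+O(\nu)\,,\qquad \psi\cdot g=\psi\,\rho^*g+O(\nu)\,.
\]
\item Every endomorphism of the left module is the right action of a unique $g\in\func\R$.
\item The left ideal $\cJ=\{G:\ G\cdot1=0\}$ reduces modulo $\nu$ to the vanishing ideal of $\Sigma$. One has $\func\M/\cJ\cong\func\Sigma$ and an isomorphism of algebras
\[
\mathcal N(\cJ)/\cJ\cong(\func\R,\star_\red)\,.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:nf}, the algebra bundle $\A$ of $J(\star)|_\Sigma$ is the product of $\B=\rho^*J(\star_\red)$ and the Weyl algebra of $q^i,p_i$. Its connection is $D=D_0+\ad\gamma$, where $D_0$ is the product connection and
\begin{equation}\label{eq:flat}
F_S+D_0\gamma+\gamma\circ\gamma=0\,.
\end{equation}

Let $\cL=\sum_i\A\circ p_i$ and $\V=\A/\cL$. Ordering the $p_i$ to the right identifies $\V$ with the series in $\xi,q,\nu$. In particular $\V$ has no $\nu$-torsion. It is a left $\A$-module and, since $\B$ commutes with the $p_i$, a right $\B$-module.

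Modulo $\nu$, the ideal $\cL$ is $I$ and $\V$ is the bundle of jets on $\Sigma$. By Theorem~\ref{thm:nf}, $\nu\gamma$ lies in $I$ modulo $\nu$, so it maps $\V$ into $\nu\V$. Left multiplication by $\gamma$ is therefore defined on $\V$. It does not lower the degree, because $\nu\gamma$ takes values in $\A_2$.

By~\eqref{eq:W-first}, $D_0$ preserves $\cL$. The Weyl ordered product $q^ip_j$ equals $q^i\circ p_j-\half\nu\delta^i_j$, and $R^i_i=0$, so $\nu F_S$ takes values in $\cL$. Hence $D_0^2=[F_S,\cdot\,]$ acts on $\V$ as left multiplication by $F_S$. Eq.~\eqref{eq:flat} now says that
\[
D_\V=D_0+\gamma\,\circ
\]
is a flat connection on $\V$. It obeys the Leibniz rule with respect to $D$ on $\A$ and $D_0$ on $\B$.

The $1$-forms $e(\xi^a)$ span $\rho^*T^*\R$, and the $e(q^i)$ restrict to a coframe of $\ker d\rho$. Together they form a coframe of $\Sigma$. So $D_\V$ equals $-\delta$ plus an operator that does not lower the degree. The argument following~\eqref{eq:lift} uses only this property and flatness. It identifies the flat sections of $\V$ with $\func\Sigma$. Functions on $\M$ and on $\R$ give flat sections of $\A$ and $\B$, which act on the flat sections of $\V$. This proves (1).

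If $H\in C^\infty(\M)$ vanishes on $\Sigma$, then $H\cdot\psi=\nu K_H\psi+O(\nu^2)$ for some operator $K_H$. The action of $[H,G]_\star$ gives
\begin{equation}\label{eq:K}
K_H(G|_\Sigma\,\psi)-G|_\Sigma\,K_H\psi=\{H,G\}_0\big|_\Sigma\,\psi\,.
\end{equation}
Let $\Phi=\Phi_0+O(\nu)$ be an endomorphism of the left module. Then $\Phi_0$ commutes with multiplication by every function on $\Sigma$, so it is multiplication by some function $G|_\Sigma$. It also commutes with every $K_H$. By~\eqref{eq:K}, $G|_\Sigma$ is constant along the connected fibres of $\rho$, so $G|_\Sigma=\rho^*g_0$ for a unique $g_0$. Subtract the right action of $g_0$ from $\Phi$, divide by $\nu$, and repeat. This proves (2).

The map $G\mapsto G\cdot1$ is restriction to $\Sigma$ modulo $\nu$. It is therefore onto, and every function vanishing on $\Sigma$ has quantum corrections that put it in $\cJ$. The element $G$ lies in $\mathcal N(\cJ)$ exactly when $H\cdot1\mapsto(H\star G)\cdot1$ is a well defined endomorphism. By (2), this holds exactly when $G\cdot1=1\cdot g$ for some $g$, which is then unique. The map $G\mapsto g$ is onto and has kernel $\cJ$. It is multiplicative, because
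\[
(G_1\star G_2)\cdot1=G_1\cdot(1\cdot g_2)=(1\cdot g_1)\cdot g_2=1\cdot(g_1\star_\red g_2)\,.\qedhere
\]
\end{proof}

\subsection{Mixed systems}
Let $\pi=\pi_0$. Let $Z\subset\M$ be a closed submanifold such that $\pi_0$ is injective on its conormal bundle $N^*$ and the form $\Delta=\pi_0|_{N^*}$ has constant rank. Assume that the gauge distribution $\pi_0(\ker\Delta)$ equals $\ker d\rho$ for a surjective submersion $\rho:Z\to\R$ with connected fibres.

We separate the two kinds of constraints as in~\cite{CZ}. Choose a complement $V$ of $\ker\Delta$ in $N^*$. A tubular neighborhood gives a submanifold $\Sigma\supset Z$ whose conormal bundle along $Z$ is $V$. After shrinking, $\Sigma$ is second class. The conormal bundle of $Z$ in $\Sigma$ is identified with $\ker\Delta$. On it the Dirac bivector acts as $\pi_0$, because $\ker\Delta$ is orthogonal to $V$. So $Z$ is a regular first-class surface in $\Sigma$, and $\R$ acquires its usual reduced bracket. Theorems~\ref{thm:main} and~\ref{thm:first} give the following statement.

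\begin{cor}\label{cor:mixed}
Let $\star$ have class $\pi_0$. For any choice of $\Sigma$, the vanishing ideal of $Z$ in $\Sigma$ deforms to a left ideal $\cJ$ for $\star_\Sigma$ such that $\mathcal N(\cJ)/\cJ$ is isomorphic to the Kontsevich quantization of the reduced Poisson manifold $\R$.
\end{cor}

\section{Conclusion}

Along a constraint surface, the jets of a star product split, up to a shift, into the jets of a reduced star product and a bundle of Weyl algebras. The formality morphism respects this splitting, because the Weyl factor decouples from the Kontsevich graphs.

For second-class constraints this gives a reduction that is defined for all star products on all Poisson manifolds. It is independent of coordinates and of the constraint basis, and it acts on Kontsevich classes by the Dirac formula. For globally defined constraints it yields a star product for the Dirac bracket with central constraints. For regular first-class and mixed systems the same splitting yields an anomaly-free quantization of the constraints with the expected algebra of observables.

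Two questions are not answered here. First, in the first-class case the ideal $\cJ$ is produced by the construction. We have not compared it with an ideal prescribed in advance, such as the one generated by a given quantum momentum map or by the Duflo--Kontsevich images of the constraints proposed in~\cite{CR}. Second, the method requires independent gauge generators and a smooth reduced space, so it does not cover singular reduction.

\begin{thebibliography}{99}

\bibitem{AM} Y.~Ait Mohamed and M.~Mayrand, \textit{Integration and quantization of 1-shifted coisotropics}, arXiv:2610.10151.

\bibitem{BGL1} I.~A.~Batalin, M.~A.~Grigoriev and S.~L.~Lyakhovich, \textit{Star product for second class constraint systems from a BRST theory}, hep-th/0101089.

\bibitem{BGL2} I.~Batalin, M.~Grigoriev and S.~Lyakhovich, \textit{Non-Abelian conversion and quantization of non-scalar second-class constraints}, hep-th/0501097.

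\bibitem{BT} I.~A.~Batalin and I.~V.~Tyutin, \textit{Existence theorem for the effective gauge algebra in the generalized canonical formalism with Abelian conversion of second class constraints}, Int. J. Mod. Phys. A \textbf{6} (1991) 3255.

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz and D.~Sternheimer, \textit{Deformation theory and quantization}, Ann. Phys. \textbf{111} (1978) 61.

\bibitem{Bor} M.~Bordemann, \textit{(Bi)modules, morphismes et r\'eduction des star-produits: le cas symplectique, feuilletages et obstructions}, math/0403334.

\bibitem{BDW} H.~Bursztyn, V.~Dolgushev and S.~Waldmann, \textit{Morita equivalence and characteristic classes of star products}, J. Reine Angew. Math. \textbf{662} (2012) 95, arXiv:0909.4259.

\bibitem{CaFa} I.~Calvo and F.~Falceto, \textit{Star products and branes in Poisson-Sigma models}, hep-th/0507050.

\bibitem{CF} A.~S.~Cattaneo and G.~Felder, \textit{Relative formality theorem and quantisation of coisotropic submanifolds}, Adv. Math. \textbf{208} (2007) 521.

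\bibitem{CFT} A.~S.~Cattaneo, G.~Felder and L.~Tomassini, \textit{From local to global deformation quantization of Poisson manifolds}, Duke Math. J. \textbf{115} (2002) 329.

\bibitem{CZ} A.~S.~Cattaneo and M.~Zambon, \textit{Coisotropic embeddings in Poisson manifolds}, Trans. Amer. Math. Soc. \textbf{361} (2009) 3721.

\bibitem{CR} A.~Chervov and L.~Rybnikov, \textit{Deformation quantization of submanifolds and reductions via Duflo--Kirillov--Kontsevich map}, hep-th/0409005.

\bibitem{Dol} V.~Dolgushev, \textit{Covariant and equivariant formality theorems}, Adv. Math. \textbf{191} (2005) 147.

\bibitem{EKS} C.~Esposito, A.~Kraft and J.~Schnitzer, \textit{The strong homotopy structure of BRST reduction}, arXiv:2202.08750.

\bibitem{ENST} C.~Esposito, R.~Nest, J.~Schnitzer and B.~Tsygan, \textit{Quantization of the momentum map via $\mathfrak g$-adapted formalities}, arXiv:2502.18295.

\bibitem{Fed} B.~V.~Fedosov, \textit{A simple geometrical construction of deformation quantization}, J. Diff. Geom. \textbf{40} (1994) 213.

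\bibitem{Fed2} B.~V.~Fedosov, \textit{Non-Abelian reduction in deformation quantization}, Lett. Math. Phys. \textbf{43} (1998) 137.

\bibitem{FM} P.~Frejlich and I.~M\u arcu\c t, \textit{The normal form theorem around Poisson transversals}, Pacific J. Math. \textbf{287} (2017) 371.

\bibitem{Kon} M.~Kontsevich, \textit{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003) 157, q-alg/9709040.

\bibitem{Kon2} M.~Kontsevich, \textit{Deformation quantization of algebraic varieties}, Lett. Math. Phys. \textbf{56} (2001) 271.

\bibitem{Los} I.~Losev, \textit{Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. \textbf{23} (2010) 35.

\bibitem{LS} S.~L.~Lyakhovich and A.~A.~Sharapov, \textit{BRST theory without Hamiltonian and Lagrangian}, JHEP \textbf{03} (2005) 011.

\bibitem{Rei} T.~Reichert, \textit{Characteristic classes of star products on Marsden--Weinstein reduced symplectic manifolds}, arXiv:1605.04147.

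\bibitem{Sev} P.~\v Severa, \textit{Quantization of Poisson families and of twisted Poisson structures}, Lett. Math. Phys. \textbf{63} (2003) 105; \textit{On deformation quantization of Dirac structures}, math/0511403.

\bibitem{Wei} A.~Weinstein, \textit{The local structure of Poisson manifolds}, J. Diff. Geom. \textbf{18} (1983) 523.

\end{thebibliography}

\end{document}
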